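\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newtheorem*{prob}{Problem}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lab}{\operatorname{lab}}
\setlist[enumerate]{leftmargin=*,label=\textnormal{(\roman*)}}

\begin{document}

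\title[Arbitrarily slow rates of growth]{Representation functions with arbitrarily slow rates of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1,\ldots,b_h$ be positive integers with greatest common divisor $1$, and let $r_A(n)$ count the solutions of $b_1x_1+\cdots+b_hx_h=n$ in a set $A\subseteq\Z_{\geq0}$. T\'afula proved that a regularly varying function $F$ obeying the trivial upper bound is asymptotic to some $r_A$ as soon as $F(x)/\log x\to\infty$. We show that, for every binary form other than $x_1+x_2$, it is enough that $F(x)\to\infty$. When $b_1,b_2\geq2$ this condition is also necessary.

The condition $F(x)\to\infty$ still suffices in $h$ variables if, for some prime $p$, the $p$-adic absolute values of the coefficients differ pairwise by a factor of at least $2^{h-1}$. If they are merely distinct, then $F(x)\gg(\log\log x)^h$ suffices. We also obtain bounded bases for new forms.
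\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $h\geq2$, and let $\bb=(b_1,\ldots,b_h)$ be a vector of positive integers with greatest common divisor $1$. The representation function of $A\subseteq\Z_{\geq0}$ is
\[ r_A(n):=\#\{(x_1,\ldots,x_h)\in A^h \mid b_1x_1+\cdots+b_hx_h=n\}. \]
Sets with $r_A(n)\asymp\log n$ were found by Erd\H{o}s \cite{erd56} for $\bb=(1,1)$, by Erd\H{o}s--Tetali \cite{erdtet} for $\bb=(1,\ldots,1)$, and by Vu \cite{vu} in general. Above the logarithm one can prescribe the asymptotic behavior.

\begin{thmA}[{T\'afula \cite[Theorem 1.1]{taf24}}]
Suppose that $F$ is regularly varying, that $F(x)/\log x\to\infty$, and that
\begin{equation}\label{triv}
F(x)\leq(1+o(1))\frac{x^{h-1}}{(h-1)!\,b_1\cdots b_h}.
\end{equation}
Then $r_A(n)\sim F(n)$ for some $A\subseteq\Z_{\geq0}$.
\end{thmA}

Condition \eqref{triv} is necessary, because $r_A\leq r_{\Z_{\geq0}}$. The logarithm comes from choosing the elements of $A$ independently at random, a method which fails below that order \cite[Theorem 1.5]{taf24}. This leaves the following.

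\begin{quest}
How far can the hypothesis $F(x)/\log x\to\infty$ be relaxed?
\end{quest}

\begin{xrem}[Earlier work below the logarithm]
Moser \cite{mos} used digit expansions to obtain $r_A\equiv1$ for $\bb=(1,m)$, $m\geq2$; see Kiss--S\'andor \cite{kissan} for unique representation in more variables. Cilleruelo--Ru\'e \cite{cilrue} proved that if $h=2$ and $b_1,b_2\geq2$, then no infinite set has an eventually constant representation function. The work closest to ours is that of T\'afula \cite{taf26}, who constructed sets with $1\leq r_A(n)\ll1$ for large $n$ whenever the valuations $v_p(b_1),\ldots,v_p(b_h)$ at some prime $p$ tile a finite cyclic group. This covers every binary $\bb\neq(1,1)$, but gives no asymptotic formula for $r_A(n)$.
\end{xrem}

We call $\bb$ \emph{separated} if, for some prime $p$, the valuations $v_p(b_i)$ are pairwise distinct. In that case we write
\[ \Delta:=\min_{i\neq j}|v_p(b_i)-v_p(b_j)|,\qquad q:=p^{\Delta}. \]
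We call $\bb$ \emph{strongly separated} if $p$ can be chosen so that
\begin{equation}\label{strong}
(2q-1)^{h-1}<q^h.
\end{equation}
This inequality holds whenever $q\geq2^{h-1}$. It is automatic for $h=2$, and for $h=3$ it only excludes $q=2$.

\subsection{Asymptotics}
Recall that a regularly varying function has the shape $x^{\kappa}\phi(x)$ with $\phi$ slowly varying, that is, positive, measurable and such that $\phi(tx)\sim\phi(x)$ for each $t>0$. This relation is uniform for $t$ in compact subsets of $(0,\infty)$ \cite[Theorem 1.2.1]{bgt}. Our main result removes the logarithm from Theorem A altogether.

\begin{thm}\label{MT1}
Let $\bb$ be strongly separated, and let $F$ be a regularly varying function which satisfies \eqref{triv} and tends to infinity. Then $r_A(n)\sim F(n)$ for some $A\subseteq\Z_{\geq0}$.
\end{thm}

No rate of growth is required, and $F$ need not be monotone.

\begin{cor}\label{binary}
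Theorem \ref{MT1} applies to every binary $\bb\neq(1,1)$. If $h=2$ and $b_1,b_2\geq2$, then a regularly varying function $F$ is asymptotic to some $r_A$ if and only if it satisfies \eqref{triv} and tends to infinity.
\end{cor}

Without \eqref{strong}, we can still replace the logarithm by a power of $\log\log x$.

\begin{thm}\label{MT2}
Let $\bb$ be separated, and let $F$ be a regularly varying function which satisfies \eqref{triv} and $F(x)\gg(\log\log x)^h$. Then $r_A(n)\sim F(n)$ for some $A\subseteq\Z_{\geq0}$.
\end{thm}

\subsection{Bounded representation functions}
The construction also works for constant $F$, where it gives nearly constant representation functions.

\begin{thm}\label{MT3}
Let $\bb$ be strongly separated. There is $c=c(\bb)>0$ such that, for every sufficiently large real $g$, some $A\subseteq\Z_{\geq0}$ satisfies
\[ |r_A(n)-g|\leq g^{1-c}\qquad\text{for all large }n. \]
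\end{thm}

Since the valuations need not tile, this gives new cases of the problem in \cite{taf26} of deciding which forms have a bounded basis. An example is $\bb=(1,3,27)$: the set $\{0,1,3\}$ tiles no cyclic group, as $1+z+z^3$ vanishes at no root of unity.

\subsection{What about \texorpdfstring{$x_1+x_2$}{x1+x2}?}
For vectors that are not separated, and in particular for $(1,\ldots,1)$, we do not improve on Theorem A. An extension of Theorem \ref{MT1} to all $\bb$ would refute the conjecture of Erd\H{o}s--Tur\'an \cite{erdtur} that every basis for $x_1+x_2$ has an unbounded representation function.

\begin{prop}\label{ET}
If the conclusion of Theorem \ref{MT1} holds for $\bb=(1,1)$, then the Erd\H{o}s--Tur\'an conjecture is false.
\end{prop}

\begin{prob}
Does Theorem \ref{MT1} hold for every separated $\bb$?
\end{prob}

Here is the plan of the proof. We model $\Z$ by a thin neighborhood of a badly approximable line in $\Z^d$, which is a cut-and-project set in the sense of Meyer \cite{mey}. In $\Z^d$ there is room for a digit system like those of \cite{mos,taf26}, whether or not the valuations tile. An element of $A$ follows this system except in its leading $O(\log F)$ digits, which are random, with the density used in \cite{taf24}. At each scale we then have only $F^{O(1)}$ events to control, instead of one for each $n$, and so no logarithm appears. The main difficulty is to bound the solutions whose variables have very different sizes. We do this by building check symbols into the digit system and, under \eqref{strong}, by deleting a few strings of leading digits.

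\begin{ntt}
We put $[h]:=\{1,\ldots,h\}$ and $S:=b_1+\cdots+b_h$. The maximum norm of a vector is $|\cdot|$, and the distance to the nearest integer is $\|\cdot\|_{\R/\Z}$. Implied constants may depend on $\bb$, but not on $F$. Terms $o(1)$ refer to $n\to\infty$ and may depend on $F$.
\end{ntt}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Digit setup}\label{secdigit}
In Sections \ref{secdigit}--\ref{secfar} the vector $\bb$ is separated at the prime $p$. If $\bb$ is strongly separated, we take $p$ to satisfy \eqref{strong}. We will use the following form of the Lov\'asz local lemma twice.

\begin{lem}\label{LLL}
Let $X_0,X_1,\ldots$ be independent random variables, each with finitely many values. For each nonempty finite interval $J\subseteq\Z_{\geq0}$, let $\mathcal{E}_J$ be an event determined by $(X_j)_{j\in J}$ with $\Pr(\mathcal{E}_J)\leq16^{-|J|}$. Then some outcome avoids every $\mathcal{E}_J$.
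\end{lem}
\begin{proof}
Put $x_J:=8^{-|J|}$. The sum of $x_{J'}$ over the intervals $J'$ meeting $J$ is at most $|J|\sum_m m8^{-m}=8|J|/49$, so the product of the corresponding $1-x_{J'}$ is at least $2^{-|J|}$. By the general local lemma \cite[Lemma 5.1.1]{alospe}, any finitely many of the events can be avoided. Compactness finishes the proof.
\end{proof}

\subsection{Lattices}
Write $v_i:=v_p(b_i)$ and $v_*:=\max_i v_i$. Fix $e$ with $p^e>v_*$, and put $d:=eh$. Let $\theta:=(2^{1/d},2^{2/d},\ldots,2^{(d-1)/d})$, and for $x=(x_0,x')\in\R\times\R^{d-1}$ define
\[ \lambda x:=x_0,\qquad \pi x:=x'-x_0\theta. \]
The entries of $\theta$, together with $1$, form a basis of a real number field. By a classical theorem of Perron (see \cite[Chapters II and IV]{sch}), $\theta$ is therefore badly approximable:
\begin{equation}\label{bad}
|\lambda x|\,|\pi x|^{d-1}\gg1\qquad(x\in\Z^d,\ \lambda x\neq0).
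\end{equation}
Let $L$ be a sufficiently large integer, and set
\[ Q:=q^L,\qquad B:=Q^d,\qquad \Lambda_j:=Q^j\Z^d,\qquad \|x\|_j:=\max\{|\lambda x|/B^j,\,|\pi x|\}. \]
Thus $\Lambda_j$ has index $B^j$ in $\Z^d$. \emph{In this section, implied constants do not depend on $L$.}

\begin{lem}\label{lattice}
The following hold.
\begin{enumerate}
\item For every integer $N\geq1$, the lattice $N\Z^d$ has a basis of vectors $x$ with $|\lambda x|\ll N^d$ and $|\pi x|\ll1$.
\item There are $C_1\ll1$ and complete residue systems $\cR_j$ for $\Z^d/\Lambda_j$ such that $\|x\|_j\leq C_1$ for all $x\in\cR_j$.
\item For $X,Y\geq1$, a coset of $\Lambda_j$ has $O(XY^{d-1})$ points $x$ with $\lambda x$ in a given interval of length $XB^j$ and $\pi x$ in a given cube of side $Y$.
\item If $0\leq a\leq j$ and $0\neq x\in\Lambda_j$, then $\|x\|_a\gg Q^{j-a}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{bad}, a nonzero $x\in N\Z^d$ satisfies either $|\lambda x||\pi x|^{d-1}\gg N^d$, or $\lambda x=0$ and $|\pi x|\geq N$. This gives (iv). It also shows that the image of $N\Z^d$ under $x\mapsto(\lambda x/N^d,\pi x)$, a lattice of covolume $1$, has shortest vector of length $\gg1$. A reduced basis of that image then has vectors of length $O(1)$. This is (i), and (ii) and (iii) follow from it.
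\end{proof}

\subsection{Labels}
Let $C_2\ll1$ be an integer which bounds the number of points of $\Lambda_j$ in any $\|\cdot\|_j$-ball of radius $1+SC_1$. Define
\[ M:=h^{2h}C_2+1,\qquad \delta:=\frac1{50M^2},\qquad R:=\lceil S/\delta\rceil. \]
These constants do not depend on $L$. The next lemma is in the spirit of Schulman's tree codes \cite{schul}.

\begin{lem}\label{chars}
There are an integer $K=K(L)\geq10d$ and homomorphisms $\chi_j\colon\Z^d/\Lambda_j\to\R/\Z$ with the following property. Let $a\geq0$ and $m\geq1$, and let $\mathcal V$ be a set of $M$ vectors $v\in\Lambda_a$ with $\|v\|_a\leq B^m$. Then there is $j\in[a+2dm,a+Km)$ such that $\|\chi_j(v-v')\|_{\R/\Z}>\delta$ for all distinct $v,v'\in\mathcal V$.
\end{lem}
\begin{proof}
Choose the $\chi_j$ uniformly and independently. If $j\geq a+2dm$, then by Lemma \ref{lattice}(iv) the order $N$ of $v-v'$ modulo $\Lambda_j$ satisfies $NB^m\gg Q^{2dm}=B^{2m}$. Hence $N\geq1/\delta$ when $L$ is large. Since $\chi_j(v-v')$ is uniform in $\frac1N\Z/\Z$, a given pair fails at $j$ with probability at most $3\delta$. So $j$ fails for $\mathcal V$ with probability at most $1/32$.

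For given $(a,m)$ there are at most $B^{2dmM}$ sets $\mathcal V$. With $J:=[a+2dm,a+Km)$, the property thus fails for $(a,m)$ with probability at most $B^{2dmM}32^{-|J|}$. For large $K$ this is at most $16^{-|J|}$, and Lemma \ref{LLL} applies.
\end{proof}

The \emph{label} of $x\in\Z^d$ at position $j$ is $\lab_j(x):=\lfloor R\{\chi_j(x)\}\rfloor\in\{0,\ldots,R-1\}$, where $\{\cdot\}$ is the fractional part.

\subsection{The digit tree}
Identify $\F_p^d$ with $(\F_{p^e})^h$. Let $\omega_0,\omega_1,\ldots$ list $\F_{p^e}$ periodically with period $p^e$, and put
\[ U_\nu:=\F_{p^e}\cdot(1,\omega_\nu,\ldots,\omega_\nu^{h-1})\subseteq\F_p^d. \]
Extend this periodically to $\nu\in\Z$. For any integer $V$, the $h$ indices $\lfloor(V-v_i)/\Delta\rfloor$ are distinct and differ by less than $p^e$. Vandermonde's determinant therefore gives
\begin{equation}\label{direct}
\F_p^d=\bigoplus_{i=1}^hU_{\lfloor(V-v_i)/\Delta\rfloor}.
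\end{equation}
By Lemma \ref{lattice}(i), for each $\nu\geq0$ there are $f_{\nu,1},\ldots,f_{\nu,e}\in q^\nu\Z^d$ with $|\lambda f_{\nu,i}|\ll q^{\nu d}$ and $|\pi f_{\nu,i}|\ll1$, such that the $q^{-\nu}f_{\nu,i}$ reduce modulo $p$ to a basis of $U_\nu$. For $j\geq1$ put
\[ E_j:=\Big\{\sum_{jL\leq\nu<(j+1)L}\ \sum_{i=1}^e n_{\nu,i}f_{\nu,i}\ \Big|\ n_{\nu,i}\in\{0,\ldots,q-1\}\Big\}\subseteq\Lambda_j. \]
Then
\begin{equation}\label{Esize}
|E_j|=q^{eL}=B^{1/h},\qquad |E_j-E_j|\leq(2q-1)^{eL},\qquad \|x\|_{j+1}\ll L\quad(x\in E_j).
\end{equation}
We attach an offset to each label.

\begin{lem}\label{offsets}
For each $j\geq1$ there are $\xi_{j,0},\ldots,\xi_{j,R-1}\in\Lambda_j\cap\cR_{j+1}$ with the following property. If $\varnothing\neq I\subsetneq[h]$ and $u\in\Lambda_j$, then at most $h^{2h}$ vectors of labels $(\rho_i)_{i\in I}$ satisfy
\[ u\in\sum_{i\in I}b_i(\xi_{j,\rho_i}+E_j)+\Lambda_{j+1}. \]
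\end{lem}
\begin{proof}
Choose the offsets uniformly and independently. If more than $h^{2h}$ vectors work for some $I$ and $u$, they involve more than $h^2$ labels. We can then list $h+1$ of them, each containing a label absent from its predecessors. The offset of this new label occurs with a coefficient in $[1,S]$, and multiplication by such a coefficient is at most $S^d$-to-one on $\Lambda_j/\Lambda_{j+1}$. As $|\sum_{i\in I}b_iE_j|\leq B^{1-1/h}$, a given list works with probability at most $(S^dB^{-1/h})^{h+1}$. There are at most $2^hBR^{h(h+1)}$ choices for $I$, for $u$ modulo $\Lambda_{j+1}$, and for the list. The probability of failure is thus $O(B^{-1/h})$, which is less than $1$.
\end{proof}

A \emph{path} is a sequence $s=(s^{(j)})_{j\geq1}$ with $s^{(1)}=0$, in which $s^{(j+1)}$ is the element of $\cR_{j+1}$ congruent to
\[ s^{(j)}+\xi_{j,\lab_j(s^{(j)})}+x_j \]
for some $x_j\in E_j$. Let $T_\ell$ be the set of all values of $s^{(\ell)}$. Note that $\|s^{(j)}\|_j\leq C_1$, and that $s^{(\ell)}\equiv s^{(j)}\pmod{\Lambda_j}$ for $\ell\geq j$.

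Writing the $n_{\nu,i}$ in base $p$ encodes a path by free digits $\zeta_V\in\{0,\ldots,p-1\}^e$, $V\geq\Delta L$. Here $\zeta_V$ lists the coefficients of the vectors $p^{V-\nu\Delta}f_{\nu,i}$, where $\nu=\lfloor V/\Delta\rfloor$. If two paths first differ in the digit $\zeta_V$, and $V<\ell\Delta L$, then
\begin{equation}\label{lead}
s^{(\ell)}-s'^{(\ell)}\equiv p^Vu\pmod{p^{V+1}},
\end{equation}
where $u$ is the nonzero element of $U_{\lfloor V/\Delta\rfloor}$ with coordinates $\zeta_V-\zeta'_V$. In particular, $|T_\ell|=B^{(\ell-1)/h}$. Part (i) below is a version for $\Z^d$ of the injectivity lemma of \cite{taf26}.

\begin{lem}\label{tree}
The following hold.
\begin{enumerate}
\item Let $I\subseteq[h]$, $a\geq1$, and $s_i,s_i'\in T_{\ell_i}$ for $i\in I$. If $\sum_{i\in I}b_i(s_i-s_i')\in\Lambda_a$, then every $s_i-s_i'$ lies in $\Lambda_{a-1}$. If the sum vanishes, then $s_i=s_i'$ for all $i$.
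\item Let $\ell\geq2$, and let $z_i\in\cR_2$ and $s_i\in T_\ell$ be uniform and independent. Then $\sum_{i=1}^hb_i(z_i+s_i)$ is uniform modulo $\Lambda_\ell$.
\item The map $\lambda$ is injective on each $T_\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $Q\geq p^{v_*}$ and $Q>2C_1$.

(i) By \eqref{direct} and \eqref{lead}, the leading digits of the terms $b_i(s_i-s_i')$ of least $p$-adic valuation cannot cancel. So the valuation of the sum is the least valuation of a term.

(ii) The sum is uniform modulo $\Lambda_2$, because $\gcd(b_1,\ldots,b_h)=1$. Let $2\Delta L\leq V<\ell\Delta L$. Modulo $p^V$, the sum depends only on the $z_i$ and on the digits of each $s_i$ of index less than $V-v_i$. Fix these, and vary the digit of index $V-v_i$ in each $s_i$. By \eqref{direct} and \eqref{lead}, the sum runs once through every lift modulo $p^{V+1}$. Now use induction on $V$.

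(iii) If $\lambda s=\lambda s'$, then $s-s'$ lies in $Q\Z^d$ and $|s-s'|=|\pi(s-s')|\leq2C_1<Q$.
\end{proof}

The purpose of the labels is the next lemma. It says that a sum of fewer than $h$ paths can be altered within a short range of positions in only boundedly many ways.

\begin{lem}[Rigidity]\label{rigid}
Let $\varnothing\neq I\subsetneq[h]$, $a\geq0$, $m\geq1$ and $y\in\Z^d$. Fewer than $M$ vectors $v\in\Lambda_a$ satisfy
\[ |\lambda v|\leq B^{a+m},\qquad|\pi v|\leq1,\qquad y+v\in\sum_{i\in I}b_iT_{a+Km}+\Lambda_{a+Km}. \]
\end{lem}
\begin{proof}
Suppose that there are $M$ such vectors, and take $j$ from Lemma \ref{chars}. For each $v$ choose paths $s_i$ as in the last condition, and put $u:=y+v-\sum_{i\in I}b_is_i^{(j)}$. Then $u\in\Lambda_j$ and $\|u-y\|_j\leq1+SC_1$, so $u$ takes at most $C_2$ values. The vector $(\lab_j(s_i^{(j)}))_{i\in I}$ satisfies the condition of Lemma \ref{offsets} for this $u$, so it takes fewer than $M$ values. Hence two distinct vectors $v,v'$ give the same labels. But then
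\[ \|\chi_j(v-v')\|_{\R/\Z}\leq\sum_{i\in I}b_i\big\|\chi_j(s_i^{(j)})-\chi_j(s_i'^{(j)})\big\|_{\R/\Z}\leq\frac SR\leq\delta, \]
contrary to the choice of $j$.
\end{proof}

Finally, an increment $s^{(j+1)}-s^{(j)}$ is the sum of an element of $E_j$, an offset, and a vector of $\Lambda_{j+1}$ of $\|\cdot\|_{j+1}$-norm $O(L)$. By \eqref{Esize}, the set $D_j\subseteq\Lambda_j$ of all increments at position $j$ satisfies
\[ |D_j|\ll L^dB^{1/h},\qquad|D_j-D_j|\ll L^d(2q-1)^{eL}. \]
Condition \eqref{strong} says that $(2q-1)^{eL}$ is a power of $B=q^{ehL}$ with exponent less than $1/(h-1)$. We can therefore fix $\beta\in(\frac1h,\frac1{h-1})$, and then fix $L$, so that
\begin{equation}\label{thin}
|D_j|\leq B^\beta,\qquad\text{and}\qquad|D_j-D_j|\leq B^\beta\ \text{ if $\bb$ is strongly separated}.
\end{equation}
From now on, implied constants may depend on $L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
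\section{Probabilistic setup}\label{secprob}
Theorems \ref{MT1}, \ref{MT2} and \ref{MT3} will follow from a single statement.

\begin{thm}\label{tech}
Let $\bb$ be separated. There are $c,F_0>0$ with the following property. If $F$ is slowly varying and $g:=\liminf_{x\to\infty}F(x)\in(F_0,\infty]$, then some $A\subseteq\Z_{\geq0}$ satisfies, for large $n$,
\[ r_A(n)=\big(1+o(1)+O(g^{-c})\big)F(n)+O\big(F(n)^{1/(2h)}Z^{h-1}\big). \]
Here $Z:=1$ if $\bb$ is strongly separated, and $Z:=\log\log n$ otherwise.
\end{thm}

Fix $\gamma\in(\beta,\frac1{h-1})$ and put $\alpha:=h\gamma-1$, so that $0<\gamma-\beta<\alpha<1$. We choose three more constants, in this order: an integer $K_1$, large in terms of $K$ and $h$; a small $\eps>0$; and a large $F_0$. We write $\eta:=\sqrt\eps$. The constants implied in exponents $O(1)$, $O(\eps)$ and $O(\eta)$ do not depend on $\eps$.

\subsection{Seeds}
Define
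\[ F_k:=F(B^k),\qquad w_k:=\Big\lceil\frac{\log_BF_k}{\alpha}\Big\rceil,\qquad \ell_k:=k-w_k,\qquad W_k:=\Big\lfloor\inf_{k'\geq k}F_{k'}^{\eps}\Big\rfloor. \]
Thus $F_k\asymp B^{\alpha w_k}$, and $W_k$ is nondecreasing. Since $F_{k+1}/F_k\to1$, there is $k_0$ such that, for all $k,k'\geq k_0$, we have $F_k\geq F_0$, $w_k\leq\eps k$, and
\begin{equation}\label{slow}
F_{k'}\leq B^{\alpha\eps|k-k'|}F_k,\qquad|w_k-w_{k'}|\leq1+\eps|k-k'|.
\end{equation}
In particular, $\ell_k$ is nondecreasing and at least $2$ for $k\geq k_0$.

A \emph{seed} of \emph{level} $k\geq k_0$ is a pair $\sigma=(t,z)\in\Lambda_{\ell_k}\times\cR_2$ with $t$ in the box
\[ \Omega_k:=\{x\in\R^d\mid B^k\leq\lambda x<B^{k+1},\ \pi x\in[0,W_k)^{d-1}\}. \]
Its \emph{height} is $\ell_k$, its \emph{window} is $[\ell_k,k]$, and its \emph{block} is
\[ X(\sigma):=t+z+T_{\ell_k}. \]
Every $x\in X(\sigma)$ satisfies $\frac12B^k\leq\lambda x\leq2B^{k+1}$ and $|\pi x|\ll W_k$. The set $A$ will be a union of sets $\lambda X(\sigma)$.

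We select the seeds independently, the seed $\sigma=(t,z)$ of level $k$ with probability
\begin{equation}\label{defP}
P(\sigma):=\frac{B^{\ell_k}\varrho_k(t)}{|\cR_2||T_{\ell_k}|},\qquad
\varrho_k(x):=\frac{(b_1\cdots b_h)^{1/h^2}}{\Gamma(1/h)}\,\frac{F_k^{1/h}(\lambda x)^{1/h-1}}{W_k^{d-1}}\,\mathbf 1_{\Omega_k}(x).
\end{equation}
We have $P(\sigma)\asymp B^{(\gamma-1)w_k}W_k^{1-d}$, so $P(\sigma)<1$ when $F_0$ is large. By Lemma \ref{lattice}(iii), for any $u\in\Z^d$,
\begin{equation}\label{class}
\sum_{\substack{\sigma=(t,z)\text{ of level }k\\ t\in u+\Lambda_j}}P(\sigma)\ll B^{\gamma w_k-(j-\ell_k)}\qquad(\ell_k\leq j\leq k).
\end{equation}

\subsection{Main lemma}
Given levels $(k_i)_{i\in I}$, with $\varnothing\neq I\subseteq[h]$, we write $k^-$ for the least and $k^+$ for the greatest of them. A \emph{pattern} consists of such levels, a set $I'\subseteq[h]\setminus I$, and a vector $u\in\Lambda_a$, where $a:=\ell_{k^-}$. We allow $I'\neq\varnothing$ only if $\bb$ is strongly separated.

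To a pattern we associate the set $\cP$ of tuples of seeds $(\sigma_i)_{i\in I}$, with $\sigma_i$ of level $k_i$, for which there exist $x_i\in X(\sigma_i)$ and paths $s_i,s_i'$ such that
\begin{equation}\label{pattern}
\sum_{i\in I}b_ix_i+\sum_{i\in I'}b_i\big(s_i^{(k^+)}-s_i'^{(k^+)}\big)\in u+\cR_a+\Lambda_{k^+}.
\end{equation}
Put $\Theta:=w_{k^-}$ if $I'\neq\varnothing$, and $\Theta:=\min\{w_{k^-},\ell_{k^+}-a\}$ otherwise.

Let $\Sigma$ be a set of seeds. The \emph{$\Sigma$-weight} of a tuple is $0$ unless every element of $\Sigma$ is an entry. In that case it is the product of $P(\sigma)$ over the distinct entries $\sigma\notin\Sigma$.

\begin{lem}[Main lemma]\label{main}
For every pattern and every $\Sigma$, the following hold.
\begin{enumerate}
\item The total $\Sigma$-weight of $\cP$ is $\ll F_{k^-}B^{-(\gamma-\beta)\Theta}$.
\item If $I\cup I'\neq[h]$, the tuples of $\cP$ with an entry outside $\Sigma$ have total $\Sigma$-weight $\ll B^{-(1-(h-1)\gamma)\min_iw_{k_i}}$.
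\item If $I=[h]$, the tuples of $\cP$ with a repeated entry or an entry in $\Sigma$ have total $\Sigma$-weight $\ll B^{\alpha(\ell_{k^+}-a)}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $|\Sigma|\leq h$. There are $O(1)$ ways to decide which entries equal which elements of $\Sigma$, and which of the other entries coincide. Fix one, call the distinct remaining seeds \emph{free}, and order them by increasing level. Define
\begin{align*}
\varphi(j)&:=\#\{\text{free seeds whose level $k$ satisfies }\ell_k\leq j<k\},\\
\psi(j)&:=|I'|+\#\{i\in I\mid j<\ell_{k_i}\}.
\end{align*}
To a free seed $(t,z)$ of level $k$ we attach the segment $[j_0,j_1)$, where $j_0:=\ell_k$ and $j_1$ is the minimum of $k$ and the height of the next free seed, if there is one. These segments partition $\{j\mid\varphi(j)\geq1\}$.

Suppose that the free seeds before $(t,z)$ have been chosen, and reduce \eqref{pattern} modulo $\Lambda_{j_1}$. The $t$-parts of the later free seeds vanish, as do all increments of paths at positions $j\geq j_1$. The $z$-parts, the element of $\cR_a$, and the increments at positions $j<j_0$ together contribute a vector of $\|\cdot\|_{j_0}$-norm $O(1)$. Its class modulo $\Lambda_{j_0}$ is known, so it has $O(1)$ possible values. By \eqref{thin}, the increments at a position $j\in[j_0,j_1)$ contribute one of at most $B^{\beta\psi(j)}$ values. Since $t$ occurs with a coefficient in $[1,S]$, each combination leaves $O(1)$ classes for $t$ modulo $\Lambda_{j_1}$. By \eqref{class}, the sum of $P(t,z)$ over the admissible seeds is
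\[ \ll B^{\gamma w_k}\prod_{j_0\leq j<j_1}B^{\beta\psi(j)-1}. \]
Multiplying over the free seeds, we bound the weight by a constant times
\begin{equation}\label{product}
\prod_{j:\ \varphi(j)\geq1}B^{\gamma\varphi(j)+\beta\psi(j)-1}.
\end{equation}

We always have $\varphi(j)+\psi(j)\leq|I\cup I'|$. If $\varphi(j)+\psi(j)<h$, the exponent at $j$ is at most $(h-1)\gamma-1<0$. This proves (ii). If $\varphi(j)\geq1$ and $\varphi(j)+\psi(j)=h$, then $a\leq j<k^-$, and the exponent equals $\alpha-(\gamma-\beta)\psi(j)$. There are $w_{k^-}$ positions in $[a,k^-)$, and $\psi(j)\geq1$ at $\Theta$ of them. As $\alpha>\gamma-\beta$, this proves (i). In (iii) there are fewer than $h$ free seeds, so a positive exponent requires $\psi(j)\geq1$, and hence $a\leq j<\ell_{k^+}$.
\end{proof}

\subsection{Choosing the seeds}
We need the following concentration inequality.

\begin{thm}[Kim--Vu \cite{kimvu}]\label{KV}
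Let $Y$ be a multilinear polynomial of degree at most $D$, with nonnegative coefficients, in $N$ independent $\{0,1\}$-valued variables. Let $E'$ be the maximum of $\E(\partial_\Sigma Y)$ over nonempty sets $\Sigma$ of variables, and let $E:=\max\{\E(Y),E'\}$. Then, for $\vartheta>1$,
\[ \Pr\big(|Y-\E(Y)|>8^D\sqrt{D!}\,\vartheta^D(EE')^{1/2}\big)\ll_DN^{D-1}\exp(-\vartheta). \]
\end{thm}

If $Y$ counts the tuples in some family all of whose entries are selected, then $\E(\partial_\Sigma Y)$ is the total $\Sigma$-weight of that family.

Call a tuple of levels \emph{local} if $k^+-k^-\leq K_1w_{k^+}$. By \eqref{slow}, we then have $F_{k_i}=F_{k^+}^{1+O(\eps)}$ and $\frac12\leq w_{k_i}/w_{k^+}\leq2$. Call it \emph{balanced} if $I=[h]$ and $k^+-k^-\leq2\eta w_{k^+}$. Given balanced levels, $z_1,\ldots,z_h\in\cR_2$ and $u\in\Z^d$, the corresponding \emph{balanced family} $\mathcal B$ consists of the tuples of seeds $\sigma_i=(t_i,z_i)$ of these levels with $\sum_ib_it_i=u$. We put
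\[ \mu(\mathcal B):=\sum_{(\sigma_i)\in\mathcal B}P(\sigma_1)\cdots P(\sigma_h). \]

Two distinct seeds $\sigma,\sigma'$ are \emph{adjacent} if $\lambda X(\sigma)$ meets $\lambda X(\sigma')$. A pattern is \emph{forbidden} if $I'\neq\varnothing$, the union of its windows is connected, and $\|u\|_a\leq W_{k^+}^2$. The levels of a forbidden pattern satisfy $k^+-k^-\leq2hw_{k^+}$, so they are local.

\begin{lem}\label{select}
There are a constant $c_0>0$, independent of $\eps$, and a set $\cS$ of seeds such that the following hold for all $k\geq k_0$.
\begin{enumerate}
\item For $\varnothing\neq I\subsetneq[h]$ and $y\in\Z^d$, there are $O(1)$ tuples in $\cS^I$ with local levels, $k^+=k$, and $y\in\sum_{i\in I}b_iX(\sigma_i)$.
\item Every pattern with local levels and $k^+=k$ has $|\cP\cap\cS^I|\leq F_k^{1+O(\eps)}B^{-(\gamma-\beta)\Theta}$.
\item Every balanced family with $k^+=k$ has
\[ |\mathcal B\cap\cS^h|=\big(1+O(F_k^{-c_0})\big)\mu(\mathcal B)+O(F_k^{1-c_0}). \]
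\item No two seeds of $\cS$ are adjacent, and $\cP\cap\cS^I=\varnothing$ for every forbidden pattern.
\end{enumerate}
\end{lem}
\begin{proof}
We first impose conditions on the random selection, and then delete some seeds. Fix $k$ and write $w:=w_k$. The conditions for this $k$ involve only the $F_k^{O(1)}$ seeds with levels in $J_k:=[k-K_1w,k+1]$. As only the class of $u$ modulo $\Lambda_k$ matters in \eqref{pattern}, there are $F_k^{O(1)}$ sets $\cP$ to consider. There are also $F_k^{O(1)}$ nonempty balanced families. We always apply Theorem \ref{KV} with $\vartheta=(\log F_k)^2$, so that its failure probability is smaller than any fixed power of $1/F_k$.

\medskip\noindent$\bullet$ \emph{Condition \textup{(i)}.}
Let $a_0:=k-(K_1+2)w$, and write $y\in u_0+\cR_{a_0}$ with $u_0\in\Lambda_{a_0}$. A tuple as in (i) belongs to a pattern with $I'=\varnothing$ and $\|u-u_0\|_a\leq2C_1$. So all these tuples lie in a union of $O(w^h)$ sets $\cP$. This union depends only on $I$ and on $u_0$ modulo $\Lambda_k$, which leaves $F_k^{O(1)}$ possibilities.

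We argue as in the disjointness lemma of \cite{erdtet}. If more than $(mh)^h$ tuples of the union are selected, we can list $m$ of them, each containing a seed absent from its predecessors. By Lemma \ref{main}(ii), the expected number of such lists is
\[ \ll_m\big(w^hB^{-(1-(h-1)\gamma)w/2}\big)^m. \]
For a large constant $m$, this is below any prescribed power of $1/F_k$.

\medskip\noindent$\bullet$ \emph{Condition \textup{(ii)}.}
This follows from Lemma \ref{main}(i) and Theorem \ref{KV}.

\medskip\noindent$\bullet$ \emph{Balanced families.}
A balanced family $\mathcal B$ is contained in a single set $\cP$, as one sees by fixing arbitrary paths. Let $Y$ count its selected tuples. By Lemma \ref{main}(i) and (iii),
\[ \E(Y)=\mu(\mathcal B)+O(F_k^{O(\eta)}),\qquad \E(Y)\leq F_k^{1+O(\eps)},\qquad \E(\partial_\Sigma Y)\leq F_k^{O(\eta)}\quad(\Sigma\neq\varnothing). \]

Let $Y'$ count the pairs formed by a selected tuple of $\mathcal B$ and a selected seed adjacent to one of its entries. Adjacent seeds have levels differing by at most $1$. At the levels in question, the difference of their $t$-parts lies in a fixed set of $F_k^{O(\eps)}$ vectors, by Lemma \ref{lattice}(iii). So an entry has $F_k^{O(\eps)}$ neighbors, and their total probability is at most $F_k^{O(\eps)}B^{(\gamma-1)w}\leq F_k^{-c_0}$ for small $c_0$.

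The neighbor might itself be an entry. If $\sigma_i$ and $\sigma_j$ are adjacent, replace $\sigma_j$ by $\sigma_i$. The new tuple is at least as likely to be selected, and it has a repeated entry. For each value of $t_j-t_i$, the replacement is injective and the new tuples lie in a single set $\cP$. By Lemma \ref{main}(iii), it follows that
\[ \E(Y')\ll F_k^{-c_0}\mu(\mathcal B)+F_k^{O(\eta)}. \]
If $\Sigma\neq\varnothing$, a tuple contributing to $\partial_\Sigma Y'$ has an entry in $\Sigma$ or adjacent to an element of $\Sigma$. Hence $\E(\partial_\Sigma Y')\leq F_k^{O(\eps)}\max_{\Sigma'\neq\varnothing}\E(\partial_{\Sigma'}Y)\leq F_k^{O(\eta)}$. Applying Theorem \ref{KV} to $Y$, to $Y'$ and to each $\partial_\sigma Y$, we may require that
\begin{equation}\label{conc}
|Y-\mu(\mathcal B)|\leq F_k^{2/3},\qquad Y'\ll F_k^{-c_0}\mu(\mathcal B)+F_k^{2/3},\qquad\partial_\sigma Y\leq F_k^{O(\eta)}\ \text{ for all }\sigma.
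\end{equation}

\medskip\noindent$\bullet$ \emph{Deletion.}
Since $16^{|J_k|}=F_k^{O(1)}$, the probability that one of the above conditions fails at $k$ can be made at most $16^{-|J_k|}$. By Lemma \ref{LLL}, some selection satisfies (i), (ii) and \eqref{conc} for all $k$. Delete from it every seed adjacent to another selected seed, and every entry of a selected tuple belonging to a forbidden pattern. The remaining set $\cS$ satisfies (i), (ii) and (iv).

Deletions of the first kind decrease $Y$ by at most $Y'$. A given level $k'$ occurs in $F_{k'}^{O(\eps)}$ forbidden patterns, and these have $\Theta=w_{k^-}$. By (ii), deletions of the second kind remove at most $F_{k'}^{1-(\gamma-\beta)/\alpha+O(\eps)}$ seeds of level $k'$. By the last bound in \eqref{conc}, they decrease $Y$ by at most $F_k^{1-(\gamma-\beta)/\alpha+O(\eta)}$. This proves (iii) when $c_0$ and $\eps$ are small.
\end{proof}

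We now define
\[ \mathcal X:=\bigcup_{\sigma\in\cS}X(\sigma),\qquad A:=\lambda\mathcal X. \]
By Lemmas \ref{tree}(iii) and \ref{select}(iv), the blocks are disjoint and $\lambda$ is injective on $\mathcal X$. Each $x\in\mathcal X$ thus inherits a level, a height and a window from its seed. Moreover, $r_A(n)$ is the number of solutions of
\begin{equation}\label{lift}
b_1x_1+\cdots+b_hx_h=y,\qquad x_i\in\mathcal X,\quad y\in\Z^d,\quad\lambda y=n.
\end{equation}
By Lemma \ref{tree}(i), a solution is determined by $y$ and its seeds.

In the next two sections $n$ is large, and
\[ k:=\lfloor\log_B2n\rfloor,\qquad w:=w_k,\qquad W:=W_k\leq F_k^\eps. \]
Then $F_k\sim F(n)$. Every solution of \eqref{lift} has $k-O(1)\leq k^+\leq k$ and $|\pi y|\ll W$, so only $O(W^{d-1})$ vectors $y$ occur.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Central solutions}\label{seccentral}
A solution of \eqref{lift} is \emph{central} if all its levels lie in $[k-\eta w,k]$. These solutions give the main term.

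\begin{lem}\label{central}
There are $(1+o(1)+O(g^{-c}))F(n)$ central solutions, for some $c=c(\bb,\eps)>0$.
\end{lem}
\begin{proof}
Write $x_i=t_i+z_i+s_i$. Fix the levels $k_i$, which are balanced, and fix $y$ and the $z_i$. By Lemma \ref{tree}(i), the $s_i$ are determined modulo $\Lambda_{\ell_{k^-}-1}$, so they have $F_k^{O(\eta)}$ possible values. Once they are fixed too, the seeds range over a balanced family. Summing Lemma \ref{select}(iii) over all $F_k^{O(\eta)}$ choices, we find that the number of central solutions is
\begin{equation}\label{tomean}
\big(1+O(F_k^{-c_0/2})\big)\sum_{(k_i)}\ \sum_{\lambda y=n}\mathfrak M(y)+O(F_k^{1-c_0/2}).
\end{equation}
Here, by \eqref{defP},
\[ \mathfrak M(y):=\prod_{i=1}^h\frac{B^{\ell_{k_i}}}{|\cR_2||T_{\ell_{k_i}}|}\ \sum_{\sum_ib_i(t_i+z_i+s_i)=y}\ \prod_{i=1}^h\varrho_{k_i}(t_i), \]
the sum being over all $t_i\in\Lambda_{\ell_{k_i}}$, $z_i\in\cR_2$ and $s_i\in T_{\ell_{k_i}}$.

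\medskip\noindent$\bullet$ \emph{Comparison with an integral.}
Let $\ell:=\ell_k$. The lattice $\mathcal K:=\{(t_i)\in\Lambda_\ell^h\mid\sum_ib_it_i=0\}$ acts by translation on the range of summation. As $\gcd(b_1,\ldots,b_h)=1$, the orbits correspond to the solutions of the same equation modulo $\Lambda_\ell$, with $t_i\in\Lambda_{\ell_{k_i}}/\Lambda_\ell$. For uniform $t_i$, the law of $t_i+s_i$ modulo $\Lambda_\ell$ is the same whether $s_i$ is uniform in $T_{\ell_{k_i}}$ or in $T_\ell$. By Lemma \ref{tree}(ii), the number of orbits is therefore exactly
\begin{equation}\label{orbits}
B^{-\ell}\prod_{i=1}^h|\cR_2||T_{\ell_{k_i}}|B^{\ell-\ell_{k_i}}.
\end{equation}

Complete the row $\bb$ to a matrix in $\mathrm{GL}_h(\Z)$, and use it to change coordinates in $(\R^d)^h$. The first new coordinate is $\sum_ib_iX_i$, and $\mathcal K$ becomes $\{0\}\times\Lambda_\ell^{h-1}$. By Lemma \ref{lattice}(i), each orbit gives a tiling of the affine space $\{\sum_ib_iX_i=y\}$ by cells of volume $B^{(h-1)\ell}$. There is one cell for each $(t_i)$ in the orbit, and on it $\|X_i-t_i\|_\ell\leq C$ for an integer $C\ll1$.

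Put $\tau:=B^{-w/2}$, so that $CB^\ell\leq\tau B^{k_i}$. Define $\varrho^\pm_{k_i}$ by the formula for $\varrho_{k_i}$, multiplied by $1\pm2\tau$, with the faces of the box moved outwards (for $+$) or inwards (for $-$), by $\tau B^{k_i}$ in the $\lambda$-direction and by $C$ in the $\pi$-directions. On each cell we have $\varrho_{k_i}^-(X_i)\leq\varrho_{k_i}(t_i)\leq\varrho_{k_i}^+(X_i)$. Together with \eqref{orbits}, this gives
\[ \Psi^-(y)\leq\mathfrak M(y)\leq\Psi^+(y), \]
where $\Psi^\pm$ is the continuous density of $\sum_ib_iX_i$ under the measure $\prod_i\varrho^\pm_{k_i}(X_i)\,\mathrm dX_i$.

\medskip\noindent$\bullet$ \emph{Summing over $y$.}
The density $\Psi^\pm(y)$ is the product of a convolution in $\lambda y$ and a convolution in $\pi y$. We put the factors $W_{k_i}^{1-d}$ in the latter. The cubes have integer sides, so this second convolution has constant periodization over $\Z^{d-1}$. As $y$ runs over the vectors with $\lambda y=n$, the point $\pi y$ runs over a coset of $\Z^{d-1}$. The second convolution thus sums to its total mass, which is
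\[ \prod_{i=1}^h(1\pm2C/W_{k_i})^{d-1}=1+o(1)+O(g^{-\eps}). \]

\medskip\noindent$\bullet$ \emph{Summing over the levels.}
In the first convolution substitute $\lambda X_i=n\xi_i/b_i$. By the choice of the constant in \eqref{defP}, its sum over all $(k_i)$ equals
\[ (1\pm2\tau)^h\ \E\prod_{i=1}^h\Phi^\pm(n\xi_i/b_i),\qquad\Phi^\pm:=\sum_{k-\eta w\leq j\leq k}F_j^{1/h}\,\mathbf 1_{[(1\mp\tau)B^j,\,(B\pm\tau)B^j)}. \]
Here $(\xi_i)$ has the Dirichlet density $\Gamma(1/h)^{-h}\prod_i\xi_i^{1/h-1}$ on the simplex $\sum_i\xi_i=1$.

Let $\Phi:=\sum_{j\geq k_0}F_j^{1/h}\mathbf 1_{[B^j,B^{j+1})}$. By \eqref{slow}, both $\Phi(n\xi_i/b_i)$ and $\Phi^\pm(n\xi_i/b_i)$ are $O(F_k^{1/h}\xi_i^{-\eps})$. They agree unless $\xi_i$ lies in a set of Lebesgue measure $O(B^{-\eta w})$, an event of probability $O(B^{-\eta w/h})$. By the Cauchy--Schwarz inequality, replacing $\Phi^\pm$ by $\Phi$ changes the expectation by $O(F_kB^{-\eta w/(2h)})$. Finally, slow variation and dominated convergence give $\E\prod_i\Phi(n\xi_i/b_i)\sim F(n)$.

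Inserting these estimates in \eqref{tomean} proves the lemma, since $F_k^{-c}\leq g^{-c}+o(1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Noncentral solutions}\label{secfar}
A solution is called \emph{local} if its levels are local.

\begin{lem}\label{localnc}
At most $F_k^{1-\eps}$ solutions of \eqref{lift} are local but not central.
\end{lem}
\begin{proof}
Such a solution has $k^+-k^-\geq\eta w-O(1)$. Once $y$ and the levels are fixed, its seeds belong to a single pattern with $I'=\varnothing$, and $\Theta\geq\eta w/2$ by \eqref{slow}. There are $F_k^{O(\eps)}$ choices for $y$ and the levels. By Lemma \ref{select}(ii), the number of solutions is at most $F_k^{1+O(\eps)-(\gamma-\beta)\eta/(2\alpha)}$. This suffices, as $\eta=\sqrt\eps$.
\end{proof}

We treat the nonlocal solutions by induction on the number of variables. For $\varnothing\neq I\subseteq[h]$ and $y\in\Z^d$, an \emph{$(I,y)$-solution} is a tuple $(x_i)_{i\in I}$ of elements of $\mathcal X$ of level at most $k$ with $\sum_{i\in I}b_ix_i=y$. Let $N_I$ be the maximum over $y$ of the number of $(I,y)$-solutions. Note that $y$ leaves only $O(1)$ possibilities for $k^+$.

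\subsection{Locating the smallest variable}
This is where the forbidden patterns, and hence condition \eqref{strong}, are used.

\begin{lem}\label{anchor}
Suppose that $\bb$ is strongly separated. The $(I,y)$-solutions can be divided into $O(1)$ classes, each having a level $k'$ such that $|k^--k'|\leq C_3w_{k'}$ throughout the class. Here $C_3$ is an integer depending only on $h$.
\end{lem}
\begin{proof}
Say that a position is \emph{near} a level $k'$ if it is within $O_h(w_{k'})$ of it. By \eqref{slow}, the values of $w$ at two nearby levels differ by a factor of at most $2$, so this relation may be chained a bounded number of times.

The connected components of the union of the windows of a solution partition $I$ into \emph{clusters} $I_1,I_2,\ldots$, which we list from the highest down. All levels and heights in a cluster are near its greatest level. First divide the solutions according to this ordered partition and to $k^+$. Then $I_1$ is near a fixed level in each class. Suppose that, in some class, each of $I_1,\ldots,I_{\nu-1}$ is near a fixed level. We split the class in two so that the same holds for $I_\nu$. The lemma then follows by induction.

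Put $I':=I_1\cup\cdots\cup I_{\nu-1}$, and let $\ell^*$ be the least height of any $x_i$, $i\in I'$, in any solution of the class. The first subclass consists of the solutions in which the greatest level of $I_\nu$ is at least $\ell^*$. That level lies between $\ell^*$ and the heights of $I_{\nu-1}$, so it is near the level already fixed for $I_{\nu-1}$.

Among the other solutions, choose one, $(x_i)$, for which the greatest level $j$ of $I_\nu$ is maximal. Let $[a,j]$ be the union of its windows over $I_\nu$. Suppose that another of these solutions, $(x_i')$, has all its levels outside $I'$ below $a$. Subtract the two equations and reduce modulo $\Lambda_j$. For $i\in I'$ the $t$-parts vanish, since $j<\ell^*$. We obtain
\[ \sum_{i\in I_\nu}b_ix_i+\sum_{i\in I'}b_i\big(s_i^{(j)}-s_i'^{(j)}\big)\equiv y_0\pmod{\Lambda_j}, \]
where $y_0$ is a combination of $z$-parts and of variables of level less than $a$. Thus $\|y_0\|_a\ll W_j$, and so $y_0\in u+\cR_a$ for some $u\in\Lambda_a$ with $\|u\|_a\leq W_j^2$. The seeds of $(x_i)_{i\in I_\nu}$ then belong to a forbidden pattern, contradicting Lemma \ref{select}(iv). Hence, throughout the second subclass, the greatest level of $I_\nu$ lies in $[a,j]$ and is near $j$.
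\end{proof}

\subsection{Splitting a solution at a gap}
We return to a general separated $\bb$, with $Z$ as in Theorem \ref{tech}.

\begin{lem}\label{gap}
The nonlocal $(I,y)$-solutions can be divided into $O(Z)$ classes with the following property. For each class there are integers $a\geq0$, $m\geq1$ and a partition of $I$ into nonempty sets $I^-,I^+$ such that, in every solution of the class, all heights exceed $a$, the levels in $I^-$ are less than $a+m$, and the heights in $I^+$ are at least $a+Km$.
\end{lem}
\begin{proof}
Fix $k^+$. A nonlocal solution has $D:=k^+-k^->K_1w_{k^+}$, so \eqref{slow} gives $w_{k^-}\leq3D/K_1$. We first assign to it one of $O(Z)$ pairs $(a,m_0)$ such that
\begin{equation}\label{frame}
0\leq a<\ell_{k^-},\qquad k^-\leq a+m_0,\qquad K^{2h+1}m_0\leq D.
\end{equation}
If $\bb$ is strongly separated, take $k'$ from Lemma \ref{anchor} and put
\[ a:=k'-(C_3+3)w_{k'},\qquad m_0:=(2C_3+3)w_{k'}. \]
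Otherwise, let $m_0$ be the largest power of $2$ not exceeding $D/K^{2h+1}$, and let $a$ be the largest multiple of $m_0/2$ less than $\ell_{k^-}$. There are then $O(\log k)=O(\log\log n)$ values of $m_0$, and $O(1)$ values of $a$ for each. In both cases \eqref{frame} holds when $K_1$ is large in terms of $K$ and $h$.

Consider the $2h+1$ intervals $[a+K^\nu m_0,\,a+K^{\nu+1}m_0)$, $0\leq\nu\leq2h$. By \eqref{slow} and \eqref{frame}, we have $w_{k_i}\leq m_0+1+\eps(k_i-a)$. A window which starts at or below $a+K^\nu m_0$ therefore ends at or below $a+4K^\nu m_0$. So each window meets at most two of the intervals, and some interval meets no window. By \eqref{frame}, the lowest window lies below this interval and the highest lies above it. Put $m:=K^\nu m_0$, and divide the solutions further according to $\nu$ and to the set $I^-$ of windows below the interval.
\end{proof}

\begin{lem}\label{nonlocal}
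There are $O(F_k^{1/(2h)}Z^{h-1})$ nonlocal solutions of \eqref{lift}.
\end{lem}
\begin{proof}
Consider a class of nonlocal $(I,y)$-solutions from Lemma \ref{gap}, and put $y^-:=\sum_{i\in I^-}b_ix_i$. We have $|\lambda y^-|\ll B^{a+m}$ and $|\pi y^-|\ll W$. Divide the class into $O(W^{d-1})$ subclasses, on each of which the $z_i$ are constant, $\lambda y^-$ varies by at most $B^{a+m}$, and $\pi y^-$ varies by at most $1$.

All $t$-parts lie in $\Lambda_{a+1}$. Two solutions in one subclass therefore satisfy
\[ \sum_{i\in I}b_i\big(s_i^{(a+1)}-s_i'^{(a+1)}\big)\in\Lambda_{a+1}, \]
and Lemma \ref{tree}(i) gives $x_i\equiv x_i'\pmod{\Lambda_a}$ for all $i\in I$. Fix one value $y_0^-$ of $y^-$ in the subclass, and put $v:=y_0^--y^-$. Then $v\in\Lambda_a$, $|\lambda v|\leq B^{a+m}$, $|\pi v|\leq1$, and
\[ \Big(y-y_0^--\sum_{i\in I^+}b_iz_i\Big)+v\in\sum_{i\in I^+}b_iT_{a+Km}+\Lambda_{a+Km}. \]
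By Lemma \ref{rigid}, $y^-$ takes fewer than $M$ values in the subclass. Each value accounts for at most $N_{I^-}N_{I^+}$ solutions. Hence
\begin{equation}\label{recur}
\#\{\text{nonlocal $(I,y)$-solutions}\}\ll W^{d-1}Z\max_{I=I^-\sqcup I^+}N_{I^-}N_{I^+},
\end{equation}
the maximum being over partitions into two nonempty sets.

If $I\neq[h]$, there are $O(1)$ local $(I,y)$-solutions, by Lemmas \ref{select}(i) and \ref{tree}(i). Induction on $|I|$ with \eqref{recur} then gives $N_I\ll(W^{d-1}Z)^{|I|-1}$ for $I\neq[h]$. Now apply \eqref{recur} with $I=[h]$, and sum over the $O(W^{d-1})$ vectors $y$ in \eqref{lift}. The total is $O(W^{h(d-1)}Z^{h-1})$, which suffices because $W\leq F_k^\eps$.
\end{proof}

Lemmas \ref{central}, \ref{localnc} and \ref{nonlocal} account for all solutions of \eqref{lift}. This proves Theorem \ref{tech}.

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems \ref{MT1} and \ref{MT2}]
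Write $F(x)=x^\kappa\phi(x)$ with $\phi$ slowly varying. Since $F\to\infty$, we have $\kappa\geq0$. If $\kappa>0$, then Theorem A applies. If $\kappa=0$, we use Theorem \ref{tech} with $g=\infty$. In Theorem \ref{MT1} we have $Z=1$, and in Theorem \ref{MT2} we have $Z^{h-1}\ll F(n)^{1-1/h}$. In both cases the error terms are $o(F(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
Apply Theorem \ref{tech} to the constant function $F=g$, and decrease $c$ to absorb the implied constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{binary}]
If $(b_1,b_2)\neq(1,1)$, some prime divides exactly one coefficient, and $2q-1<q^2$. So $\bb$ is strongly separated.

Now let $b_1,b_2\geq2$, and suppose that $r_A(n)\sim F(n)$ with $F$ regularly varying. Then \eqref{triv} holds, $A$ is infinite, and $r_A(n+1)/r_A(n)\to1$. If $F$ did not tend to infinity, some positive integer $m$ would equal $r_A(n)$ for infinitely many $n$. For large $n$, the equality $r_A(n)=m$ forces $r_A(n+1)=m$. So $r_A$ would be eventually constant, contrary to the theorem of Cilleruelo--Ru\'e \cite{cilrue}.
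\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{What if \texorpdfstring{$\bb$}{b} is not separated?}
\begin{proof}[Proof of Proposition \ref{ET}]
Let $\bb=(1,1)$, and assume the Erd\H{o}s--Tur\'an conjecture. Let $m(N)$ be the minimum of $\max_{n\leq N}r_A(n)$ over the sets $A$ with $\{0,\ldots,N\}\subseteq A+A$. This function is nondecreasing, and by compactness it tends to infinity. Choose integers $x_j\geq2$ with $x_{j+1}\geq x_j^2$ and $m(x_j)\geq j^2$, and put $F:=j$ on $[x_j,x_{j+1})$. Then $F$ is slowly varying and tends to infinity.

Suppose that $r_A(n)\sim F(n)$. Adding finitely many elements to $A$ makes $A+A=\Z_{\geq0}$, and changes $r_A$ by a bounded amount. Hence $m(x_j)\ll_A j$, a contradiction.
\end{proof}

\begin{xrem}
An exact digit system in a finite group requires separation. Let $G$ be a finite abelian group, let $T\subseteq G$, and suppose that $(t_i)\mapsto\sum_ib_it_i$ is a bijection from $T^h$ to $G$. Let $p$ divide $|G|$, and suppose that $v_p(b_1)=v_p(b_2)$. For a nontrivial character $\chi$ of $p$-power order we have $\prod_i\widehat{\mathbf 1_T}(\chi^{b_i})=0$. The first two factors are Galois conjugate, so the product over $i\geq2$ already vanishes. Thus $\sum_{i\geq2}b_it_i$ is equidistributed in the $p$-part of $G$, whose order must then divide $|T|^{h-1}$. This contradicts $|G|=|T|^h$. Forms such as $x_1+2x_2+5x_3$ therefore seem to need a different idea.
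\end{xrem}

\end{document}
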